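\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title[Automatic continuity of collineations]{Automatic continuity of collineations in compact connected projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\mathcal P}$ be a compact connected projective plane different from the complex plane. It is an old question whether all collineations of ${\mathcal P}$ are continuous. We prove that they are if the incidence relation is of class $C^1$ near a single flag, however irregular it is elsewhere. We prove the same for all translation planes, with no regularity assumption. Both statements follow from a continuity criterion which is valid in every compact connected plane of finite dimension. For surjective lineations the answer is negative: in each of the dimensions $4,8,16$ some non-classical smooth plane admits a discontinuous lineation onto itself.
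\end{abstract}

\maketitle

\section{Introduction}
Every collineation of the real projective plane is continuous. The reason goes back to Darboux \cite{Darboux}: the non-negative numbers are the squares, so the order of ${\mathbb R}$ can be recovered from incidence. Collineations of the quaternion and octonion planes are continuous as well. The complex plane is an exception, because the field ${\mathbb C}$ has discontinuous automorphisms.

These four classical planes belong to the large class of compact connected projective planes, for which we refer to \cite{CPP}. It is a long-standing question whether any member of this class other than the complex plane has a discontinuous collineation. For lack of an answer, continuity is made a part of the definition of an automorphism, and planes are classified up to continuous isomorphisms.

The general results known to us are the following. In $2$-dimensional planes all collineations are continuous; this is due to Salzmann and rests on the ordering of lines (see \cite[\S 32]{CPP}). Collineations of an affine translation plane are semi-affine over its kernel, so they are continuous if the kernel is ${\mathbb R}$ or ${\mathbb H}$. By Buchanan and H\"ahl \cite{BH}, this covers all non-Desarguesian translation planes except the $8$-dimensional ones with kernel ${\mathbb C}$. B\"odi and Kramer \cite{BK} showed that a collineation of smooth planes is smooth provided it is continuous (see also \cite{Bodi}).

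We answer the question for every plane whose incidence relation is of class $C^1$ near at least one flag (Theorem \ref{theorem-diff}). It matters that this assumption is local and contains no transversality condition. The most homogeneous non-classical planes are not smooth \cite[1.14]{Salzmann}, whereas the assumption holds for every plane given by piecewise $C^1$ formulas and for every plane on which a Lie group acts with an open orbit of flags. We also answer the question for all translation planes, including those with complex kernel, and for all finite-dimensional planes having a homology group which is neither transitive nor profinite (Theorem \ref{theorem-hom}). Here no differentiability is needed. We do not settle the question for the nowhere $C^1$ planes which are not covered by Theorem \ref{theorem-hom}.

Both results come from a substitute for Darboux's argument (Theorem \ref{theorem-crit}). The half-line of squares can be replaced by any non-dense subset of a line which contains a non-constant path and is carried to a $\sigma$-compact set by the collineation. This leads to an analogue of Liouville's theorem: if there is a discontinuous collineation, then for each polynomial $h$ over a coordinatizing ternary field the quotient $h(c)/c$ is constant or has dense range. Differentiability, or a contracting homology, gives control of such quotients near $0$ and $\infty$ and forces algebraic identities.

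In the last section we show that injectivity cannot be dropped. A generic small perturbation of a classical plane of dimension at least $4$ admits discontinuous lineations onto all smooth planes of dimension at least $4$, in particular onto itself (Theorem \ref{theorem-lin}).

\section{Results}
A {\it compact plane} ${\mathcal P}=(P,{\mathcal L})$ is a projective plane whose point set $P$ and line set ${\mathcal L}$ are compact Hausdorff spaces such that the join $pq=p\vee q$ of distinct points and the intersection $A\wedge B$ of distinct lines are continuous. These spaces are metrizable \cite[\S 41]{CPP}. Connectedness and (covering) dimension of ${\mathcal P}$ refer to $P$. A {\it flag} is an incident point-line pair. By a {\it collineation} we always mean an isomorphism of the underlying abstract planes.

We say that ${\mathcal P}$ is {\it somewhere $C^1$} if there are open sets $U\subset P$ and $V\subset {\mathcal L}$, equipped with structures of $C^1$-manifolds, such that the flags belonging to $U\times V$ form a non-empty $C^1$-submanifold whose projections to $U$ and $V$ are submersions.

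\begin{theorem}\label{theorem-diff}
Let ${\mathcal P}$ be a compact connected plane which is somewhere $C^1$ and is not topologically isomorphic to the complex plane. Then every collineation of ${\mathcal P}$ onto a compact plane is a homeomorphism.
\end{theorem}

A quadrangle $(o,u,v,e)$ in a compact plane determines a {\it ternary field} $(K,\tau)$. The space $K$ is identified with $ou\setminus\{u\}$ and $P\setminus uv$ is identified with $K\times K$ in such a way that $o=(0,0)$ and $e=(1,1)$. The affine lines through $v$ have equations $x=b$. The other affine lines have equations $y=\tau(s,x,t)$, and they pass through $u$ precisely when $s=0$. We write
$$x+t=\tau(1,x,t),\qquad sx=\tau(s,x,0).$$
These operations need not be associative. For $x\ne 0$ the solution $s$ of $sx=y$ is denoted by $y/x$. The operation $\tau$ and its partial inverses are continuous. If the plane is connected, then $K$ is connected, locally path connected and not compact \cite[\S 42]{CPP}.

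\begin{rem}{\rm
A compact connected plane is somewhere $C^1$ in each of the following cases.
\begin{enumerate}
\item[(1)] $K={\mathbb R}^{\ell}$ and $\tau$ is of class $C^1$ on some non-empty open set; for example, $\tau$ is semialgebraic. Indeed, $\tau$ is injective in $t$, so $\partial\tau/\partial t$ is invertible somewhere in this set.
\item[(2)] A second countable Lie group acts continuously by collineations and has an open orbit of flags. The corresponding orbits of points and lines are open, and we use their smooth structures as coset spaces.
\item[(3)] The plane is {\it smooth}, i.e. $P$ and ${\mathcal L}$ are smooth manifolds on which joining and intersecting are smooth \cite{BI}.
\end{enumerate}
}\end{rem}

Let $o$ be a point outside a line $W$. The collineations fixing $o$ and all points of $W$ form the {\it homology group} with center $o$ and axis $W$. For each line $L$ through $o$ this group acts freely on $L\setminus\{o,L\wedge W\}$, and we give it the topology of an orbit. The group is called {\it transitive} if this action is transitive. A group is {\it profinite} if it is compact and totally disconnected.

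\begin{theorem}\label{theorem-hom}
Let ${\mathcal P}$ be a compact connected plane satisfying one of the following conditions:
\begin{enumerate}
\item[(A)] ${\mathcal P}$ is finite-dimensional and has a homology group which is neither transitive nor profinite;
\item[(B)] ${\mathcal P}$ or its dual is a translation plane, and ${\mathcal P}$ is not topologically isomorphic to the complex plane.
\end{enumerate}
Then every collineation of ${\mathcal P}$ onto a compact plane is a homeomorphism.
\end{theorem}

In particular, each of the planes in Theorems \ref{theorem-diff} and \ref{theorem-hom} carries only one topology making it a compact plane. Both theorems will be derived from the following criterion.

\begin{theorem}\label{theorem-crit}
Let $f$ be a collineation of a finite-dimensional compact connected plane ${\mathcal P}$ onto a compact plane. Suppose that some line $L$ of ${\mathcal P}$ has a subset $E$ such that
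\begin{enumerate}
\item[(E1)] $E$ is not dense in $L$;
\item[(E2)] $E$ contains a non-constant path;
\item[(E3)] $f(E)$ is $\sigma$-compact.
\end{enumerate}
Then $f$ is a homeomorphism.
\end{theorem}

\section{Proof of Theorem \ref{theorem-crit}}
Let $f:{\mathcal P}\to{\mathcal P}'$ be a collineation of compact planes. Whenever a quadrangle of ${\mathcal P}$ is chosen, we coordinatize ${\mathcal P}'$ with respect to its image. Then $f(x,y)=(\varphi(x),\varphi(y))$, where $\varphi:K\to K'$ is an isomorphism of abstract ternary fields. The next lemma is standard.

\begin{lemma}\label{lemma-point}
If the restriction of $f$ to some line is continuous at some point, then $f$ is a homeomorphism.
\end{lemma}

\begin{proof}
A line with a marked point can be carried to any other line with a marked point by a product of perspectivities. Perspectivities are homeomorphisms, and $f$ conjugates them to perspectivities of ${\mathcal P}'$. Hence $f$ is continuous on every line, and so on every affine part $K\times K$. The affine parts form an open cover of the compact space $P$.
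\end{proof}

For the rest of this section, ${\mathcal P}$ is connected and finite-dimensional. We show that sums of multiples of a path eventually have interior points. The argument uses minimal carriers of cohomology classes, a classical tool of dimension theory. We work with integral \v{C}ech cohomology and Alexandroff's theorem \cite[Chapter VIII]{HW}: the dimension of a finite-dimensional compact metric space $S$ is the largest $k$ such that $H^k(S,A)\ne 0$ for some closed $A\subset S$.

\begin{lemma}\label{lemma-dim}
Let $S\subset K$ be non-empty, compact and nowhere dense. Let $C$ be the image of a path $\gamma:[0,1]\to K$ with $\gamma(0)=0\ne\gamma(1)$. Then
$$\dim(S+aC)>\dim S$$
for some $a\in K$.
\end{lemma}

\begin{proof}
Put $k=\dim S$ and take a closed set $A\subset S$ with a non-zero class in $H^k(S,A)$. By the continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal closed set $Z$ with $A\subset Z\subset S$ for which the restriction $\omega\in H^k(Z,A)$ of this class is non-zero. Fix $z\in Z\setminus A$.

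The solution $t$ of $x+t=z$ depends on $x$ homeomorphically, so the set of all $t$ with $z\in Z+t$ is nowhere dense. The map $a\mapsto a\gamma(1)$ is a homeomorphism of $K$. Also, $z\notin A+aC$ for all $a$ close to $0$, by compactness. Therefore, we can choose $a$ such that $z$ does not belong to
$$B=(A+aC)\cup(Z+a\gamma(1)).$$
The compact set $Y=Z+aC$ contains $Z\cup B$ and is contained in $S+aC$. Suppose that $\dim Y\le k$.

The set $Z\cap B$ contains $A$ and is a proper closed subset of $Z$. By minimality, $\omega$ vanishes on $(Z\cap B,A)$. So, $\omega$ comes from a class in
$$H^k(Z,Z\cap B)\cong H^k(Z\cup B,B).$$
Since $H^{k+1}(Y,Z\cup B)=0$, that class extends to $H^k(Y,B)$. Thus $\omega$ lies in the image of the homomorphism induced by the inclusion $(Z,A)\to(Y,B)$. On the other hand, the maps of pairs
$$x\mapsto x+a\gamma(t),\qquad 0\le t\le 1,$$
deform this inclusion to a map with values in $B$. Hence $\omega=0$, a contradiction.
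\end{proof}

Let $E\subset L$ be as in Theorem \ref{theorem-crit}. We take a path in $E$ with distinct endpoints and choose a quadrangle such that $L=ou$, the path starts at $o$, and $u$ is outside the closure of $E$. Then $E$ is a relatively compact subset of $K$. We start with $S=\{0\}$ and apply Lemma \ref{lemma-dim} as long as the resulting set is nowhere dense. The process stops, because $\dim K$ is finite. Consequently, there are $a_1,\dots,a_n\in K$ such that
$$D=(\dots(a_1E+a_2E)+\dots)+a_nE$$
has an interior point $d$. The set $D$ is relatively compact, and $\varphi(D)$ is $\sigma$-compact by (E3).

Let $O\subset K$ be open and $x\in O$. For $a\ne 0$ define $b$ by $ad+b=x$. Then $aD+b$ is a neighborhood of $x$. If $a$ tends to $0$, then $b$ tends to $x$, so $aD+b\subset O$ for small $a$. By the Lindel\"of property, $O$ is a countable union of sets of the form $aD+b$. It follows that $\varphi(O)$ is $\sigma$-compact.

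Take a countable base $\{O_i\}$ of $K$ and write each $\varphi(O_i)$ as a countable union of compact sets. The boundaries of these compact sets are nowhere dense in $K'$. By Baire's theorem, some $x'\in K'$ lies on none of these boundaries. Then $x'$ is an interior point of every $\varphi(O_i)$ which contains it, i.e. $\varphi^{-1}$ is continuous at $x'$. Lemma \ref{lemma-point}, applied to $f^{-1}$, gives Theorem \ref{theorem-crit}.

\section{Proofs of Theorems \ref{theorem-diff} and \ref{theorem-hom}}
In this section, $f$ is a {\it discontinuous} collineation of a finite-dimensional compact connected plane ${\mathcal P}$ onto a compact plane ${\mathcal P}'$. The lines of ${\mathcal P}'$ are uncountable, second countable and homogeneous, so they have no isolated points.

\begin{lemma}\label{lemma-dense}
The image of a non-empty open subset of a line $L$ is dense in $f(L)$. The image of a non-empty open subset of $P$ is dense in $P'$.
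\end{lemma}

\begin{proof}
Suppose that $O\subset L$ is open and non-empty and that $f(O)$ is not dense in $f(L)$. We choose a quadrangle such that $L=ou$, $o\in O$ and $f(u)$ is outside the closure of $f(O)$. Then $\varphi(O)$ is relatively compact in $K'$. For every neighborhood $O'$ of $0$ in $K'$ there is a non-zero $a\in K$ with
$$\varphi(aO)=\varphi(a)\varphi(O)\subset O'.$$
Since $aO$ is a neighborhood of $0$, the map $\varphi$ is continuous at $0$. This contradicts Lemma \ref{lemma-point}. The second assertion follows by taking products, because $K'\times K'$ is dense in $P'$.
\end{proof}

A {\it polynomial} is a function built from variables and constants of $K$ by means of $\tau$. If two polynomials agree on a non-empty open set, then their images under $\varphi$ agree on a dense set by Lemma \ref{lemma-dense}. So, {\it a polynomial identity which holds on a non-empty open subset of $K^n$ holds everywhere}.

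\begin{lemma}\label{lemma-liouville}
Let $h$ be a polynomial in one variable. If the set
$$E=\{h(c)/c : c\ne 0\}$$
is not dense in $K$, then $h(c)=h(1)c$ for all $c\in K$.
\end{lemma}

\begin{proof}
The set $\varphi(E)$ is the range of a continuous function on $K'\setminus\{0\}$, so it is $\sigma$-compact. By Theorem \ref{theorem-crit}, all paths in $E$ are constant. Since $K$ is locally path connected, $h(c)/c$ is constant near $1$. Thus the required identity holds near $1$, and hence everywhere.
\end{proof}

We turn to Theorem \ref{theorem-diff}. Suppose that ${\mathcal P}$ is somewhere $C^1$. Then some open piece of a line is a manifold. By homogeneity, all lines and pencils are topological manifolds of a certain dimension $\ell$, and $P$, ${\mathcal L}$ are manifolds of dimension $2\ell$. In particular, the assumption of finite dimension holds automatically.

After shrinking $U$ and $V$, the flags in $U\times V$ are the zeros of a $C^1$-map
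$$\Phi:U\times V\to{\mathbb R}^{\ell}$$
whose partial differentials $D_1\Phi$ and $D_2\Phi$ are surjective at every flag $(p,A)$. Their kernels are the tangent space $T_pA$ of the line $A$ at $p$ and the tangent space of the pencil of $p$ at $A$, respectively.

Distinct lines $A,B\in V$ meeting in a point $p\in U$ are called {\it transversal} if $T_pA\cap T_pB=0$. Transversal pairs of points are defined dually. Transversality is an open condition. By the implicit function theorem, intersection is of class $C^1$ near each transversal pair of lines, and joining is of class $C^1$ near each transversal pair of points.

\begin{lemma}\label{lemma-trans}
Transversal pairs are dense among the pairs of distinct lines from $V$ meeting in $U$. The dual assertion also holds.
\end{lemma}

\begin{proof}
Fix $A\in V$. The flags $(p,B)\in U\times V$ with $p\in A$ and $B\ne A$ form a $C^1$-manifold of dimension $2\ell$. Its projection to $V$ is injective, and hence open by invariance of domain. Sard's theorem holds for $C^1$-maps between manifolds of the same dimension, so the regular points of this projection are dense. The kernel of its differential at $(p,B)$ is $T_pA\cap T_pB$.
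\end{proof}

Consider a triangle $o,u,v$, two distinct points $w,z\in uv\setminus\{u,v\}$ and a point $q\in ou\setminus\{o,u\}$. These six points together with the six lines
$$ou,\quad ov,\quad uv,\quad ow,\quad oz,\quad vq$$
will be called a {\it figure} if the points belong to $U$ and the lines belong to $V$. A figure is {\it regular} if any two of its lines passing through one of its points are transversal, and any two of its points lying on one of its lines are transversal.

\begin{lemma}\label{lemma-figure}
There is a regular figure.
\end{lemma}

\begin{proof}
Take a flag $(u,L)\in U\times V$, another point $o\in L\cap U$ and another line $W\in V$ through $u$. Choosing $v,w,z\in W$ close to $u$, and then $q\in L$ close to $u$, we obtain a figure. It remains to show that each of the finitely many transversality conditions holds on a dense set of figures.

Such a condition concerns two elements of the figure and a third element incident with both. We order the twelve elements as follows: first these three, then the remaining ones among $o,v,ou,uv$, and then all others. Each element after the first three is incident with at most two of its predecessors. Indeed, an element of the second group is incident with at most one of the first three and with exactly one of $o,v,ou,uv$. An element of the last group is incident with only two elements of the whole figure.

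By Lemma \ref{lemma-trans}, the condition can be achieved by an arbitrarily small change of the first three elements. We extend this change to the other elements one at a time. An element incident with two predecessors is replaced by their join or intersection. An element incident with one predecessor is replaced by a nearby element incident with it. An element incident with no predecessor is left in place. The result is a figure close to the given one.
\end{proof}

For a regular figure we put $e=ow\wedge vq$. Then $(o,u,v,e)$ is a quadrangle. The quadrangles obtained in this way form a non-empty open set $\Omega\subset P^4$. Indeed, $w=oe\wedge uv$ and $q=ve\wedge ou$ depend continuously on the quadrangle, and $z$ can be moved along with the line $uv$.

\begin{lemma}\label{lemma-comm}
For every quadrangle from $\Omega$ the multiplication of $K$ is commutative.
\end{lemma}

\begin{proof}
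Fix a corresponding regular figure. We identify the pencil of $u$ with $K\cup\{\infty\}$, where $c$ is the line $y=c$ and $\infty$ is $uv$. For non-zero $s,b\in K$ let $S$ and $B$ be the lines $y=sx$ and $x=b$. Consider the following transformations of this pencil:
$$\lambda_s(Y)=u\vee\bigl(S\wedge(v\vee(Y\wedge ow))\bigr),\qquad
\rho_b(Y)=u\vee\bigl(B\wedge(o\vee(Y\wedge vq))\bigr).$$
They are jointly continuous in $Y$ and the parameter, they fix $ou$ and $uv$, and
$$\lambda_s(c)=sc,\qquad \rho_b(c)=cb.$$
Let $s_0$ be the slope of $oz$; note that $s_0\ne 0,1$. Let $Y_0$ be one of the lines $ou$, $uv$. All joins and intersections occurring in $\lambda_{s_0}(Y_0)$ and $\rho_1(Y_0)$ are taken on transversal pairs of the figure. Hence the two expressions above are of class $C^1$ in $(Y,S)$ near $(Y_0,oz)$ and in $(Y,B)$ near $(Y_0,vq)$.

We claim that $1$ is not an eigenvalue of the differential of $\lambda_{s_0}$ at $Y_0$. Let $Y(t)$ be a $C^1$-curve in the pencil of $u$ with $Y(0)=Y_0$. Put
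$$p=Y\wedge ow,\quad X=v\vee p,\quad r=oz\wedge X,\quad Z=u\vee r=\lambda_{s_0}(Y).$$
Then
$$\Phi(p,Y)=\Phi(p,X)=\Phi(r,X)=\Phi(r,Z)=0.$$
We differentiate these equations at $t=0$, assuming that $\dot Z=\dot Y$.

Case $Y_0=ou$. We have $p(0)=r(0)=o$ and $X(0)=ov$. The second and third equations show that $\dot p-\dot r$ is tangent to $ov$. The first and fourth show that it is tangent to $ou$. So, $\dot p=\dot r$. This vector is tangent to both $ow$ and $oz$, and hence it is zero. Since $Y=u\vee p$, we get $\dot Y=0$.

Case $Y_0=uv$. We have $p(0)=w$, $r(0)=z$ and $X(0)=uv$. The first two equations show that $\dot Y-\dot X$ is tangent to the pencil of $w$. The last two show that it is tangent to the pencil of $z$. So, $\dot Y=\dot X$. This vector is tangent to the pencils of both $u$ and $v$, and hence it is zero. The claim is proved.

Take a chart of the pencil centered at $Y_0$. For $(s,b)$ near $(s_0,1)$ the map $\lambda_s-\rho_b$ is defined on a fixed small ball and vanishes at its center. Since $\rho_1$ is the identity, the differential of this map is uniformly close on the ball to the invertible operator $D\lambda_{s_0}(Y_0)-{\rm Id}$. Therefore, the center is its only zero in the ball. On the compact complement of the two open balls around $ou$ and $uv$ the map $\lambda_{s_0}$ has no fixed points. So, $\lambda_s$ and $\rho_b$ differ everywhere on this complement if $(s,b)$ is close enough to $(s_0,1)$.

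We have shown that $sc\ne cb$ for all $c\ne 0$ whenever $s$ is near $s_0$ and $b$ is near $1$. For such $b$, Lemma \ref{lemma-liouville} applies to $h(c)=cb$ and gives $cb=bc$ for all $c$. This identity holds on an open set of pairs $(b,c)$, and consequently everywhere.
\end{proof}

Consider the set of all pairs consisting of a quadrangle $(o',u',v',e')$ of ${\mathcal P}'$ and a point outside $u'v'$. It is open in $(P')^5$. The pairs for which the two coordinates of the point commute form a relatively closed subset, because products are constructed by joins and intersections. By Lemmas \ref{lemma-dense} and \ref{lemma-comm}, this subset is dense. Thus the multiplication is commutative for every quadrangle of ${\mathcal P}'$, and so for every quadrangle of ${\mathcal P}$. This is a well-known form of Pappus' axiom (see \cite[Chapter 5]{Pickert}).

Therefore, $K$ is a locally compact connected commutative field. By Pontryagin's theorem, it is ${\mathbb R}$ or ${\mathbb C}$. In the first case the set of squares satisfies (E1)--(E3), which contradicts the discontinuity of $f$. So, ${\mathcal P}$ is the complex plane, and Theorem \ref{theorem-diff} follows.

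\medskip

We pass to Theorem \ref{theorem-hom} and no longer assume any differentiability. The next lemma is the case (A) of that theorem.

\begin{lemma}\label{lemma-hom}
Every homology group of ${\mathcal P}$ is transitive or profinite.
\end{lemma}

\begin{proof}
Choose a quadrangle such that the center is $o$ and the axis is $uv$. The homologies are the maps $(x,y)\mapsto(\alpha(x),\alpha(y))$, where $\alpha$ is a permutation of $K$ fixing $0$ and satisfying
$$\alpha(\tau(s,x,t))=\tau(s,\alpha(x),\alpha(t)).$$
Taking $x=1$ and $t=0$, we get $\alpha(s)=sc$ with $c=\alpha(1)$. So, the group is identified with the closed set $N\subset K\setminus\{0\}$ of all $c$ such that
\begin{equation}\label{eq-hom}
\tau(s,xc,tc)=\tau(s,x,t)c\quad\mbox{for all }s,x,t\in K.
\end{equation}
It is a topological group under the multiplication of $K$.

Suppose that $N$ is compact. The set $\varphi(N)$ is defined by the same identity in $K'$, so it is $\sigma$-compact. By Theorem \ref{theorem-crit}, $N$ contains no non-constant path. Every non-trivial compact connected group has a non-trivial one-parameter subgroup. Hence $N$ is profinite.

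Suppose that $N$ is not compact. Then it accumulates at $0$ or at $\infty$. Passing to inverses, we see that it accumulates at $0$ in both cases. Let $B$ be a compact neighborhood of $0$ containing $1$, and choose $c\in N$ such that $Bc$ lies in the interior of $B$. Then $c^n\in B$ for all $n\ge 0$.

We assert that $c^n\to 0$. Otherwise, this sequence accumulates in $N$, and so $c^{m_i}\to 1$ for some positive integers $m_i$. Since $Bc^{m_i}\subset Bc$, this gives $B\subset Bc$. Then $B$ is open and compact, which is impossible.

Consequently, the sets $Bc^n$ shrink to $\{0\}$. For every $d\ne 0$ there is thus a least integer $n$ with $dc^n\in B$. The element $dc^n$ belongs to $B\setminus Bc$, and this set is relatively compact in $K\setminus\{0\}$.

Fix $s,x,t\in K$ and consider the polynomial $h(d)=\tau(s,xd,td)$. By \eqref{eq-hom}, we have $a(dc)=(ad)c$ for all $a,d\in K$, and $h(dc)=h(d)c$. So, the function $h(d)/d$ does not change when $d$ is replaced by $dc$. It takes all its values on $B\setminus Bc$, and hence its range is relatively compact in $K$. Lemma \ref{lemma-liouville} gives $h(d)=h(1)d$. This means that every non-zero $d$ satisfies \eqref{eq-hom}, i.e. the group is transitive.
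\end{proof}

In the case (B) we may assume, by duality, that ${\mathcal P}$ is a translation plane. Its affine part is then a finite-dimensional real vector space whose lines are cosets of real subspaces \cite[\S 64]{CPP}. The multiplications by non-zero real numbers are homologies, so the corresponding homology group is not compact. If there is a discontinuous collineation, then this group is transitive by Lemma \ref{lemma-hom}. A translation plane with a transitive homology group whose axis is the translation axis is Desarguesian. So, ${\mathcal P}$ is the plane over ${\mathbb R}$, ${\mathbb C}$ or ${\mathbb H}$, and Theorem \ref{theorem-diff} leaves only ${\mathbb C}$. Theorem \ref{theorem-hom} is established.

\section{Non-injective lineations}
A {\it lineation} is a map between the point sets of projective planes which carries collinear points to collinear points. The following shows that Theorem \ref{theorem-diff} does not extend from collineations to surjective lineations. Smooth planes are understood to be compact and connected.

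\begin{theorem}\label{theorem-lin}
For each $\ell\in\{2,4,8\}$ there are a non-classical smooth plane ${\mathcal P}$ of dimension $2\ell$ and a Cantor set $C$ of its points with the following property. If ${\mathcal Q}$ is any smooth plane of dimension at least $4$, then every map of $C$ to the point set of ${\mathcal Q}$ extends to a lineation ${\mathcal P}\to{\mathcal Q}$. In particular, ${\mathcal P}$ has discontinuous lineations onto every such ${\mathcal Q}$, including ${\mathcal P}$ itself.
\end{theorem}

For a finite set $G$ of points and lines we denote by $i(G)$ the number of flags formed by elements of $G$. The quantity $2|G|-i(G)$ is familiar from Hall's free planes \cite{Hall} and from Baldwin's Hrushovski-type construction of planes \cite{Baldwin}. Below it appears as a dimension.

\begin{lemma}\label{lemma-generic}
There are a non-classical smooth plane of dimension $2\ell$ and a Cantor set $C$ of its points such that
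\begin{equation}\label{eq-count}
i(G)\le 2|G\setminus C|
\end{equation}
for every finite set $G$ of points and lines.
\end{lemma}

\begin{proof}
Let $F\subset P\times{\mathcal L}$ be the flag manifold of the classical plane of dimension $2\ell$. Its codimension is $\ell$. Every smooth submanifold sufficiently $C^2$-close to $F$ is the flag manifold of a smooth plane; see \cite[Corollary 1]{McKay}, which is based on \cite{BI}. So, $g^{-1}(F)$ defines a smooth plane for each diffeomorphism $g$ of $P\times{\mathcal L}$ from a certain $C^{\infty}$-neighborhood of the identity.

Let $\Gamma$ be a finite bipartite graph with $n$ vertices and edge set $I$. Let $X$ be the manifold of all injections $x$ sending its vertices of the first kind to $P$ and its vertices of the second kind to ${\mathcal L}$. Consider the map
$$X\to(P\times{\mathcal L})^{I},\qquad x\mapsto\bigl(g(x_a,x_b)\bigr)_{(a,b)\in I}.$$
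The pairs $(x_a,x_b)$ are mutually distinct, so the values of $g$ at them can be varied independently. By the parametric transversality theorem \cite[Chapter 3]{Hirsch}, this map is transversal to $F^I$ for a residual set of $g$. We fix $g$ for which this holds for all $\Gamma$. Then the realizations of $\Gamma$ in the corresponding plane form a manifold of dimension $\ell(2n-|I|)$, which is empty if this number is negative.

Suppose that $k\ge 1$ vertices of the first kind are marked and $2n-|I|<2k$. Then the possible positions of the marked vertices form a $\sigma$-compact null set in $P^k$, and hence a meager set. We get countably many meager relations on $P$. By Mycielski's theorem \cite[Theorem 19.1]{Kechris}, there is a Cantor set $C\subset P$ such that no tuple of distinct points of $C$ satisfies any of these relations. Taking for $\Gamma$ the incidence graph of $G$ and marking $G\cap C$, we obtain \eqref{eq-count}.

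By \eqref{eq-count}, any four points of $C$ form a quadrangle. List the elements of the subplane generated by them so that each new element is a join or an intersection of earlier ones. By \eqref{eq-count}, no element is incident with three earlier ones. So, this subplane contains no Desargues configuration. In a classical plane every quadrangle generates the rational plane. Therefore, our plane is not classical.
\end{proof}

Let ${\mathcal P}$ and $C$ be as in Lemma \ref{lemma-generic}. Let ${\mathcal Q}=(Q,{\mathcal M})$ be a smooth plane of dimension $2m\ge 4$, and let $\psi:C\to Q$ be an arbitrary map. We use the following facts \cite[\S\S 51, 52]{CPP}, \cite[Section 3]{McKay}:
\begin{enumerate}
\item[$\bullet$] $m$ is even, and $Q$, ${\mathcal M}$ and the flag space $F_Q$ are simply connected;
\item[$\bullet$] $F_Q$ is a closed submanifold of codimension $m$ in $Q\times{\mathcal M}$ whose projections are submersions;
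\item[$\bullet$] $H^*(Q)={\mathbb Z}[\xi]/(\xi^3)$ and $H^*({\mathcal M})={\mathbb Z}[\eta]/(\eta^3)$, where $\xi$ and $\eta$ are the classes of degree $m$ dual to a line and to a pencil.
\end{enumerate}
Restricting to the two factors, we see that the class dual to $F_Q$ is $\xi+\eta$ for a suitable choice of signs of $\xi$ and $\eta$. This class vanishes on the complement of $F_Q$.

\begin{lemma}\label{lemma-ext}
Every finite set $G$ of points and lines of ${\mathcal P}$ admits a map to ${\mathcal Q}$ which sends points to points, lines to lines and flags to flags, and which agrees with $\psi$ on $G\cap C$.
\end{lemma}

\begin{proof}
The maps which send points to points and lines to lines and agree with $\psi$ on $G\cap C$ form a product $X$ of copies of $Q$ and ${\mathcal M}$ indexed by $G\setminus C$. Let $\xi_p,\eta_L\in H^m(X)$ be the generators coming from the factors, and put $\xi_p=0$ for $p\in C$. For each flag $(p,L)$ in $G$ the class $\xi_p+\eta_L$ vanishes on the open set of maps which do not preserve this flag. If these open sets cover $X$, then
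$$\prod_{(p,L)}(\xi_p+\eta_L)=0.$$

By \eqref{eq-count}, any $j$ flags in $G$ involve at least $j/2$ elements of $G\setminus C$. By the marriage theorem, we can assign to every flag one of its elements outside $C$ in such a way that no element is used more than twice. So, the expansion of the above product contains a monomial all of whose exponents are at most $2$. The generators commute, since $m$ is even, and hence no cancellation occurs. By the K\"unneth formula, the monomials with exponents at most $2$ form a basis of $H^*(X)$. Therefore, the product is non-zero, and some element of $X$ preserves all flags.
\end{proof}

In the compact space $Q^{P}\times{\mathcal M}^{\mathcal L}$, preserving a given flag and agreeing with $\psi$ at a given point of $C$ are closed conditions. By Lemma \ref{lemma-ext}, any finitely many of them can be satisfied. Hence all of them can be satisfied simultaneously, and $\psi$ extends to a lineation. If $\psi$ is a discontinuous surjection of $C$ onto $Q$, then this lineation is discontinuous and surjective. This proves Theorem \ref{theorem-lin}.

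\end{document}
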